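\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\pen}{pen}

\title{Tweedie's Formula with Unknown Noise}
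\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Tweedie's formula and its extensions recover a posterior mean from the distribution of the data, provided that the noise law is known. This paper removes that requirement when each latent variable is measured at least twice with independent, identically distributed, centered errors. I give a closed-form representation of the posterior mean, given all the measurements, in terms of the observed law alone. It needs only first moments, and it holds even when neither the latent law nor the noise law is identified. I then turn the representation into a convex program that imputes the latent variables. Regression on the imputed values asymptotically attains the Bayes risk for every latent law and every noise law with finite variances. For bounded signals in $\R^d$ and noise densities with smoothness $\beta$ and regular tails, the minimax regret is $n^{-2\beta/(2\beta+d)+o(1)}$, and one rule attains it for all $\beta$. The exponent cannot be improved even if the latent variables in the training sample are revealed.
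\end{abstract}

\section{Introduction}

Empirical Bayes methods estimate each of many latent effects by learning from the others. Their benchmark, the posterior mean, depends on two distributions: that of the effects and that of the noise. Tweedie's formula disposes of the first. If $Y=X+V$ and $V\sim\mathcal N(0,\sigma^2)$ is independent of $X$, then
\begin{equation}\label{eq:tweedie}
\E[X\mid Y=y]=y+\sigma^2 f_Y'(y)/f_Y(y),
\end{equation}
where $f_Y$ is the density of $Y$ \citep{robbins}. \citet{raphan} and \citet{torres} extend this identity to other noise laws and other posterior functionals. Each of their formulas is tied to one noise law, which the analyst must know. With one measurement per unit, some such knowledge is unavoidable, because the law of $Y$ does not say which part of its variation is noise.

Short panels, replicated assays and repeated tests provide several measurements per unit:
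\begin{equation}\label{eq:model}
Y_j=X+V_j,\qquad j=1,\dots,K,\qquad K\ge2.
\end{equation}
Two approaches use such data to avoid specifying the noise, and each has a cost. The first estimates both laws by deconvolution. It needs conditions on characteristic functions or tails, and it can converge as slowly as a power of $1/\log n$. The second regresses one measurement on the others. It needs no such conditions, but it learns the posterior mean given only $K-1$ measurements, so it does not in general reach the Bayes risk. For example, let $K=2$ and let $X,V_1,V_2$ be standard normal. The average of the two ideal regressions has risk $3/8$, whereas the Bayes risk is $1/3$.

This paper shows that neither cost is necessary. Write $Y=(Y_1,\dots,Y_K)$ and $\theta(y)=\E[X\mid Y=y]$. The results answer three questions.

\begin{enumerate}[label=(\roman*)]
\item \textit{Is there a Tweedie formula that does not involve the noise law?} Theorem~\ref{T:rep} in Section~\ref{S:exist} gives one. It determines $\theta$ from the law of $Y$ under first moments alone. No density is assumed, and characteristic functions may vanish on open sets. Higher posterior moments are identified as well. The result fails if the errors are independent but not identically distributed.

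\item \textit{Can the formula be used stably in a sample?} Section~\ref{S:comp} defines a convex program that assigns a label to each of $n$ units. By Theorem~\ref{T:labels}, the Fourier cross-moments between these labels and the data match those between $X$ and the data. For bounded variables the error is $O((\log n)^{3/2}/\sqrt n)$, uniformly over both laws. Penalized regression on the labels asymptotically attains the Bayes risk whenever the variances are finite (Corollary~\ref{C:univ}).

\item \textit{What is the price of not knowing the noise?} Section~\ref{S:rates} determines the minimax exponents for noise densities of smoothness $\beta$ on $\R^d$. Under exponential tails, the mean absolute distance to $\theta$ is $n^{-\beta/(2\beta+d)}$ up to logarithms (Theorem~\ref{T:L1}). For bounded signals and regular tails, the regret is $n^{-2\beta/(2\beta+d)+o(1)}$ (Theorem~\ref{T:regret}). The matching lower bounds hold even for an analyst who observes $X$ in every training unit (Theorem~\ref{T:lower}). If the noise happens to be Gaussian, the regret is $n^{-1+o(1)}$, although the rule is never told so.
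\end{enumerate}

\subsection{Relation to the literature}

The starting point is \citet{torres}, who develops a Fourier calculus of Tweedie representations for known noise. For the posterior mean, that calculus rests on the multiplier $\nabla\varphi_V/\varphi_V$, where $\varphi_V$ is the characteristic function of the noise. This multiplier appears earlier in \citet{raphan}. For known Gaussian noise, regret is studied by \citet{jiang}, \citet{pw}, \citet{chenwu} and \citet{hm}. \citet{cdi} allow the noise to be approximately Gaussian.

Regression on a held-out replicate goes back to \citet{johns} and \citet{krutchkoff}, and it underlies the denoising method of \citet{lehtinen}. The closest paper in aim is \citet{aurora}. They prove universal convergence to the risk of the averaged $(K-1)$-replicate rule, and their regret bound contains a data-splitting term that does not vanish with $n$. Their model is broader than \eqref{eq:model}, and in that generality the term cannot be removed. With Bernoulli replicates, for instance, the data determine $K$ moments of $X$, while the posterior mean involves $K+1$. I show that the term can be removed in the additive model.

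Identification of the two laws in \eqref{eq:model} begins with \citet{kotlarski}, whose conditions were weakened by \citet{ew}. Estimators of the latent density are given by \citet{livuong} and \citet{ck}. \citet{cgl} allow arbitrary zeros in the characteristic functions when the signal has light tails. For compactly supported signals they show that the minimax rate for the density is a power of $\log\log n/\log n$. Three ingredients below come from this literature. Differences of replicates reveal $|\varphi_V|^2$ \citep{hmarkatou}. The second identity in \eqref{eq:ab} is a form of Kotlarski's identity. Writing that identity as a system of linear moment restrictions is an idea of \citet{ksu}, who use it for confidence bands on the latent density.

To my knowledge, no earlier result identifies $\theta$ in this generality, or gives its minimax rate when the noise law is unknown. The arguments that make this possible are a frequency-by-frequency choice of replicate, a way of passing over the near-zeros of $\varphi_V$, and an exponential reweighting that adapts the error to the tails. The final regression steps use standard tools: the Fourier $\ell^1$ norm, in the spirit of \citet{barron}, and hard thresholding \citep{dj}.

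\section{Setup and basic tools}

\subsection{Setup}

Let $X,V_1,\dots,V_K$ be random vectors in $\R^d$, with $d\ge1$ and $K\ge2$ fixed. Two assumptions are maintained throughout.

\begin{assumption}[Replicated additive noise]\label{A:rep}
Equation \eqref{eq:model} holds, the vectors $X,V_1,\dots,V_K$ are independent, and the $V_j$ share the law of a vector $V$.
\end{assumption}

\begin{assumption}[Centering]\label{A:center}
$X$ and $V$ are integrable, and $\E V=0$.
\end{assumption}

Centering is a normalization, since a constant can be moved between $X$ and $V$. Both laws, $P_X$ and $P_V$, are unknown. The sample consists of $n$ independent units, for which only $Y$ is observed. The symbol $\E_n$ denotes the average over these units.

The quality of a rule $\delta:(\R^d)^K\to\R^d$ is measured by
\[
\cL_p(\delta)=\int\|\delta-\theta\|_2^p\,dP_Y,\qquad p=1,2.
\]
When $X$ has finite variance, $\cL_2(\delta)=\E\|\delta(Y)-X\|_2^2-\E\|\theta(Y)-X\|_2^2$. This is the \emph{regret} on a new unit, relative to an oracle who knows both laws. The loss $\cL_1$ governs decisions with linear payoffs. For example, if $d=1$ and treating a unit yields $X$, then treating when $\delta(Y)>0$ loses at most $\cL_1(\delta)$ relative to the oracle. To obtain estimates for the sampled units themselves, one can train on each half of the sample and apply the rule to the other half.

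I write $|\cdot|$ for the maximum norm on real or complex vectors, $\varphi_Z$ for the characteristic function of $Z$, and $\sinc u=(\sin u)/u$. Frequencies are written $\omega=(\omega_1,\dots,\omega_K)\in(\R^d)^K$. Unless stated otherwise, constants $C$ depend only on $d$ and $K$.

\subsection{Two classical inequalities}

Both are due to Bernstein. The \emph{derivative inequality} states that if $F(\omega)=\int e^{i\omega\cdot y}\,d\mu(y)$ for a finite complex measure $\mu$ on $\{|y|\le T\}$, then every first partial derivative satisfies
\begin{equation}\label{eq:bern}
\sup|\partial F|\le T\sup|F|
\end{equation}
\citep[Chapter~11]{boas}. The \emph{tail bound} states that if $Z$ is complex, $|Z|\le M$ and $\E|Z|^2\le s^2$, then with probability at least $1-4e^{-x}$,
\begin{equation}\label{eq:tail}
|\E_nZ-\E Z|\le C\bigl(s\sqrt{x/n}+Mx/n\bigr).
\end{equation}

\section{Existence of a representation without the noise law}\label{S:exist}

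The function $N(\omega)=\E[Xe^{i\omega\cdot Y}]$ is the Fourier transform of the measure $\theta\,dP_Y$. A Tweedie formula is therefore the same thing as an expression for $N$ in terms of observables. Define the observable functions
\[
a(t)=\E\bigl[e^{it\cdot(Y_1-Y_2)}\bigr],\qquad
b(t)=\E\bigl[(Y_1-\E Y_1)\,e^{it\cdot(Y_1-Y_2)}\bigr],\qquad t\in\R^d.
\]
The difference $Y_1-Y_2=V_1-V_2$ is independent of $X$, and $\E Y_1=\E X$. Hence
\begin{equation}\label{eq:ab}
a(t)=|\varphi_V(t)|^2,\qquad b(t)=\E[Ve^{it\cdot V}]\,\overline{\varphi_V(t)}.
\end{equation}

\begin{theorem}[Tweedie's formula with unknown noise]\label{T:rep}
Let Assumptions~\ref{A:rep} and~\ref{A:center} hold.
\begin{enumerate}[label=(\alph*)]
\item For every $\omega$,
\begin{equation}\label{eq:main}
N(\omega)=\frac{\sum_{j=1}^K\bigl\{a(\omega_j)\,\E[Y_je^{i\omega\cdot Y}]-b(\omega_j)\,\varphi_Y(\omega)\bigr\}}{\sum_{j=1}^K a(\omega_j)},
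\end{equation}
where the ratio is read as zero when its denominator vanishes. In particular, $P_Y$ determines $\theta$ up to a $P_Y$-null set.
\item If $X$ and $V$ have finite moments of order $m$, then $P_Y$ determines $\E[g(X)\mid Y]$ for every polynomial $g$ of degree at most $m$.
\end{enumerate}
\end{theorem}

Each replicate supplies its own formula for $N(\omega)$, which is valid when $a(\omega_j)>0$. Equation \eqref{eq:main} averages these formulas with weights proportional to $a(\omega_j)$. The gain from averaging is expressed by the inequality
\begin{equation}\label{eq:amgm}
|\varphi_Y(\omega)|\le\prod_j a(\omega_j)^{1/2}\le\frac1K\sum_j a(\omega_j),
\end{equation}
which holds because $K\ge2$ and $0\le a\le1$. The same bound holds for $|N|$, with an extra factor $\E|X|$. Thus the denominator in \eqref{eq:main} can be small only at frequencies where the target is as small.

\begin{example}[Gaussian and Laplace noise]
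Let $d=1$. Gaussian noise gives $b(t)/a(t)=i\sigma^2t$. Fourier inversion of the $j$th formula then yields $\theta(y)=y_j+\sigma^2\partial_jf_Y(y)/f_Y(y)$, the replicated form of \eqref{eq:tweedie}. Laplace noise of scale $s$ gives $b(t)/a(t)=2is^2t/(1+s^2t^2)$, the multiplier behind the Laplace formula in \citet{torres}. In \eqref{eq:main}, the data supply the appropriate multiplier.
\end{example}

The next result shows that the theorem is not a consequence of identifying the two laws, and that it needs a common error law.

\begin{proposition}[Scope of identification]\label{P:scope}
Let $d=1$ and $K=2$, and consider models with densities, finite variances and centered errors.
\begin{enumerate}[label=(\alph*)]
\item Two models satisfying Assumption~\ref{A:rep} can have the same $P_Y$, different $P_X$ and different $P_V$.
\item If $V_1$ and $V_2$ may have different laws, two models with independent $X,V_1,V_2$ can have the same $P_Y$ and different posterior means.
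\end{enumerate}
\end{proposition}

\section{Computing the representation from data}\label{S:comp}

\subsection{A convex program for the latent variables}

Inequality \eqref{eq:amgm} does not by itself justify substituting sample averages into \eqref{eq:main}, because $b/a$ is unbounded near a zero of $\varphi_V$. Instead, I treat the missing values of $X$ as unknowns and require them to satisfy the formula within its sampling error. A \emph{labeling} $W$ assigns a point of $[-R,R]^d$ to each unit.

The definition allows weights, which are needed in Section~\ref{S:rates}. Its inputs are a radius $R>0$, a tolerance $\varepsilon\in[1/n,1]$, a weight $\rho=\rho(Y)\ge0$ that vanishes when $|Y|>R$, and functions $\hat a_j:\R^d\to\R$ and $\hat b_j:\R^d\to\mathbb C^d$ for $j\le K$. Put
\[
\av{Z}(\omega)=\E_n[\rho Ze^{i\omega\cdot Y}],\qquad
\Gamma=\{\omega\in(nR)^{-1}\Z^{dK}:|\omega|\le2n^2/R\}.
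\]

\begin{definition}[Admissible labeling]\label{D:adm}
For $\omega\in\Gamma$, let $j$ be the first index that maximizes $\hat a_j(\omega_j)$. A labeling $W$ is \emph{admissible} if, for every $\omega\in\Gamma$,
\begin{align}
|\av{W}(\omega)|&\le5R\varepsilon &&\text{when }\hat a_j(\omega_j)\le3\varepsilon,\label{eq:c1}\\
|\av{Y_j-W}(\omega)-\hat r\av{1}(\omega)|&\le3\varepsilon(R+|\hat r|)&&\text{when }\hat a_j(\omega_j)>3\varepsilon,\label{eq:c2}
\end{align}
where $\hat r=\hat b_j(\omega_j)/\hat a_j(\omega_j)$.
\end{definition}

These are second-order cone constraints on $W$, and their number is polynomial in $n$. When one labeling is needed, I take the admissible one of least Euclidean norm, or $W=0$ if none exists. The following deterministic lemma is the basis of all the upper bounds.

\begin{lemma}[Stability]\label{L:stab}
Let $n\ge8dK$. Let $\nu_1,\dots,\nu_K$ be positive measures on $[-R,R]^d$ of mass at most one, and set $h_j(t)=\int e^{it\cdot v}d\nu_j(v)$ and $\dot h_j(t)=\int ve^{it\cdot v}d\nu_j(v)$. Let $g_0:\Gamma\to\mathbb C$ and $g_1:\Gamma\to\mathbb C^d$ satisfy $|g_0|\le1$ and $|g_1|\le R$. Suppose that a labeling $X^\circ$ satisfies, on $\Gamma$ and for every $j$,
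\begin{equation}\label{eq:hyp}
\begin{gathered}
\Bigl|\av1-g_0\prod_kh_k\Bigr|\le\varepsilon,\qquad
\Bigl|\av{X^\circ}-g_1\prod_kh_k\Bigr|\le R\varepsilon,\qquad
\Bigl|\av{Y_j-X^\circ}-g_0\dot h_j\prod_{k\ne j}h_k\Bigr|\le R\varepsilon,\\
\bigl|\hat a_j-|h_j|^2\bigr|\le\varepsilon,\qquad
\bigl|\hat b_j-\dot h_j\overline{h_j}\bigr|\le R\varepsilon,
\end{gathered}
\end{equation}
where $h_k,\dot h_k,\hat a_k,\hat b_k$ are evaluated at $\omega_k$. Then $X^\circ$ is admissible. Every admissible $W$ satisfies $|\av{W-X^\circ}|\le4R$ everywhere and
\[
\sup_{|\omega|\le n/R}|\av{W-X^\circ}(\omega)|\le CR\varepsilon\log n.
\]
\end{lemma}

The idea is as follows. Constraint \eqref{eq:c2} is weak where $\hat r$ is large. However, every cube of side comparable to $1/R$ contains a frequency at which the applicable constraint has tolerance $O(R\varepsilon\log n)$. By \eqref{eq:bern}, the function $\av{W-X^\circ}$ stays comparable to its maximum on one such cube. The informative frequencies therefore control all the others.

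For the unweighted problem, take $\rho=\one\{|Y|\le R\}$ and, for every $j$,
\begin{equation}\label{eq:inputs}
\hat a_j(t)=\E_n\bigl[\rho\cos(t\cdot(Y_1-Y_2))\bigr],\qquad
\hat b_j(t)=\E_n\bigl[\rho\,(Y_1-\E_n[\rho Y_1])\,e^{it\cdot(Y_1-Y_2)}\bigr].
\end{equation}

\begin{theorem}[Accuracy of the labels]\label{T:labels}
There are constants $C_0,C_1,n_0\ge1$, depending only on $d$ and $K$, with the following property. Let Assumptions~\ref{A:rep} and~\ref{A:center} hold, let $n\ge n_0$, and let $R$ satisfy
\begin{equation}\label{eq:R}
\E\bigl[|X|\one\{|X|>R/2\}\bigr]+\E\bigl[|V|\one\{|V|>R/2\}\bigr]\le R/\sqrt n.
\end{equation}
Use the inputs \eqref{eq:inputs} with $\varepsilon=C_0\sqrt{\log n/n}$, and put $\eta_n=C_1(\log n)^{3/2}/\sqrt n$. With probability at least $1-n^{-2}$, admissible labelings exist, and each of them satisfies
\begin{equation}\label{eq:acc}
|\av{W}(\omega)-N(\omega)|\le R\eta_n,\qquad|\av1(\omega)-\varphi_Y(\omega)|\le\eta_n\qquad\text{for all }|\omega|\le n/R.
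\end{equation}
\end{theorem}

Condition \eqref{eq:R} holds with constant $R$ for bounded variables. It holds with $R$ of order $\log n$ under exponential tails, and of order $n^{1/(2p)}$ under $p>1$ moments. No other feature of either law enters the bound.

\subsection{Attaining the Bayes risk}

Consider the $\R^d$-valued trigonometric sums $\delta(y)=\sum_\omega c_\omega e^{i\omega\cdot y}$ over $\omega\in\Gamma$ with $|\omega|\le n/(2R)$. Write $\|\delta\|_*=\sum_\omega\|c_\omega\|_1$. Let $\hat\delta$ minimize, over these sums,
\[
\E_n\bigl[\rho\,\|W-\delta(Y)\|_2^2\bigr]+\pen(\delta),\qquad\pen(\delta)=\eta_n\|\delta\|_*(\|\delta\|_*+2R).
\]

\begin{corollary}[Universal asymptotic optimality]\label{C:univ}
On the event \eqref{eq:acc}, $\cL_2(\hat\delta)\le\cL_2(\delta)+2\pen(\delta)$ for every such sum $\delta$. With $R=n^{1/4}$, we have $\E\cL_2(\hat\delta)\to0$ for every model that satisfies Assumptions~\ref{A:rep} and~\ref{A:center} and has finite variances.
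\end{corollary}

The corollary covers discrete and singular laws, as well as the unidentified models of Proposition~\ref{P:scope}(a).

\section{Applications to minimax empirical Bayes estimation}\label{S:rates}

This section determines how fast $\theta$ can be learned. No smoothness is imposed on $P_X$, and no lower bound is imposed on $|\varphi_V|$.

\subsection{Mean absolute error under exponential tails}

For $\beta,B>0$, let $\mathcal C_1(\beta,B)$ contain the models that satisfy Assumptions~\ref{A:rep} and~\ref{A:center} and
\[
\E e^{|X|/B}+\E e^{|V|/B}\le B,\qquad\int(1+|t|)^{2\beta}|\varphi_V(t)|^2\,dt\le B.
\]

\begin{theorem}[Mean absolute error]\label{T:L1}
There is a rule $\hat\delta$ such that, for all $\beta,B>0$ and all sufficiently large $n$,
\[
\sup_{\mathcal C_1(\beta,B)}\E\cL_1(\hat\delta)\le(\log n)^Cn^{-\beta/(2\beta+d)}.
\]
\end{theorem}

The rule thresholds $\av W$ and $\av1$, inverts the two Fourier transforms, and takes a clipped quotient. Although $\theta$ is a function of $dK$ variables, the exponent involves only $d$.

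\subsection{Regret}

Regret weights the squared errors in the numerator and denominator of $\theta$ by $1/f_Y$. A sharp bound therefore needs errors that shrink with the density. I obtain them when the noise density is comparable to a log-concave function, which need not be known. Fix a smooth $\chi:\R^d\to[0,1]$ that equals one on $[0,1]^d$ and is supported in $(-1,2)^d$.

\begin{assumption}[Regular tails and local smoothness]\label{A:reg}
The signal satisfies $|X|\le A$. The noise has a density $f$, and there is a convex $U:\R^d\to[0,\infty)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $|\log f(v)+U(v)|\le B$ and $U(v)\ge|v|/B-B$ for all $v$;
\item $|U(v')-U(v)|\le B(1+U(v))^\gamma$ whenever $|v'-v|\le1$;
\item for all $u\in\R^d$,
\[
\sum_{l\in\Z^d}(1+|l|)^{2\beta}\Bigl|\int\chi(v-u)f(v)e^{il\cdot v}\,dv\Bigr|^2\le B\sup_{|v-u|\le2}f(v).
\]
\end{enumerate}
\end{assumption}

For $A,B,\beta>0$ and $\gamma\in[0,1)$, let $\mathcal C_2(\beta,\gamma,A,B)$ contain the models that satisfy Assumptions~\ref{A:rep}--\ref{A:reg}. Condition (iii) is a local Sobolev bound. It holds for some $B$ whenever $\int(\partial^\alpha f)^2/f<\infty$ for all derivatives of order at most $\lceil\beta\rceil$.

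Logistic noise qualifies with $\gamma=0$ and every $\beta$, and Laplace noise with $\gamma=0$ and $\beta<3/2$. Gaussian noise qualifies with $\gamma=1/2$ and every $\beta$. So do centered finite Gaussian location mixtures, whose characteristic functions can have zeros. For these, $U$ is half the squared Mahalanobis distance to the convex hull of the means.

\begin{theorem}[Regret]\label{T:regret}
Fix $A>0$ and a sequence with $\log\log n\le\Lambda_n=o(\log n)$. There is a rule $\hat\delta$, built from the data and $(d,K,A,\Lambda_n)$ alone, and a constant $C=C(d,K,A)$ with the following property. For all $\beta,B>0$, all $\gamma\in[0,1)$ with $\Lambda_n/(\log n)^\gamma\to\infty$, and all sufficiently large $n$,
\[
\sup_{\mathcal C_2(\beta,\gamma,A,B)}\E\cL_2(\hat\delta)\le e^{C\Lambda_n}\,n^{-2\beta/(2\beta+d)}.
\]
\end{theorem}

The choice $\Lambda_n=\log n/\log\log n$ gives regret $n^{-2\beta/(2\beta+d)+o(1)}$ on all these classes at once. The same rule therefore has regret $n^{-1+o(1)}$ under Gaussian, logistic and Gaussian-mixture noise. For comparison, the minimax regret exceeds order $1/n$ even when the noise is known to be Gaussian \citep{pw}. When $\gamma=0$, the choice $\Lambda_n=\log\log n$ reduces the extra factor to a power of $\log n$.

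The rule has three steps, which the appendix specifies in full.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Use a pilot histogram to discard very rare unit cells. For each remaining cell, choose an exponential weight $e^{\lambda\cdot y}$ that emphasizes that cell.
\item For each weight, compute an admissible labeling. Exponential weights preserve the product structure of the model, so Lemma~\ref{L:stab} applies.
\item On each cell, threshold the local Fourier coefficients of the numerator and denominator of $\theta$, and take a clipped quotient.
\end{enumerate}

\subsection{Optimality}

\begin{theorem}[Lower bound with revealed signals]\label{T:lower}
Fix $A,\beta>0$ and $\gamma\in[0,1)$, and let $B$ be large enough in terms of $(d,\beta,A)$. There is $c>0$ such that, for $p=1,2$ and all sufficiently large $n$,
\[
\inf_{\hat\delta}\ \sup_{\mathcal C_1(\beta,B)\cap\,\mathcal C_2(\beta,\gamma,A,B)}\E\cL_p(\hat\delta)\ge c\,n^{-p\beta/(2\beta+d)}.
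\]
The infimum is over all rules trained on $n$ independent copies of the pair $(X,Y)$.
\end{theorem}

The exponents in Theorems~\ref{T:L1} and~\ref{T:regret} are thus exact. On these classes, observing the latent variables would improve the minimax risk by a factor of at most $n^{o(1)}$.

\section{Conclusion}

Two measurements with a common error law make knowledge of that law unnecessary for empirical Bayes estimation. The posterior mean given all the measurements is identified under first moments, and its risk is asymptotically attainable under second moments. On smoothness classes, it can be learned with the same exponent as in the supervised problem.

Several questions remain open. I have not determined the exact subpolynomial factors, or the regret exponent when the signal is unbounded or the noise tails are irregular. The number of constraints in the program is a power of $n$ that grows with $dK$, so a practical implementation will need a smaller set of frequencies. Finally, Proposition~\ref{P:scope}(b) shows that an extension to unequal error laws requires further restrictions.

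\appendix
\section{Appendix}

\subsection{Auxiliary results}

\begin{lemma}[Avoiding near-zeros]\label{L:good}
Let $\nu$ be a positive measure on $[-1,1]^d$ of mass at most one, and let $h(t)=\int e^{it\cdot v}d\nu(v)$. For every $t^0\in\R^d$, $\ell\in(0,1]$ and integer $m\ge1$, there is $t$ with $|t-t^0|\le\ell$ and
\[
|\nabla h(t)|\,|h(t)|\le(12m/\ell)\,|h(t)|^2+e^{-m}.
\]
\end{lemma}

\begin{proof}
We have $|h|\le1$ and $|\nabla h|\le1$. If $|h(t^0)|\le e^{-m}$, take $t=t^0$. Otherwise, put $s=e/\ell$ and
\[
H(t)=h(t)\prod_{p=1}^d\sinc\bigl(s(t_p-t_p^0)\bigr)^m.
\]
This function vanishes at infinity, so $|H|$ attains its maximum at some $t$. There $|H(t)|\ge|h(t^0)|>e^{-m}$. Each $\sinc(s(t_p-t_p^0))$ must then exceed $1/e$ in modulus, which forces $|t-t^0|<\ell$.

The function $H$ is the Fourier transform of a finite measure on $\{|v|\le1+ms\}$. By \eqref{eq:bern}, $|\partial_pH(t)|\le(1+ms)|H(t)|$. Taking logarithmic derivatives and using $|\sinc'|\le1$ gives
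\[
|\partial_ph(t)/h(t)|\le1+ms+ems\le12m/\ell.\qedhere
\]
\end{proof}

For $\hat f_0,\hat f_1\in\mathbb C$, the \emph{quotient clipped at $A$} is the minimizer of $|\hat f_1-u\hat f_0|$ over $u\in[-A,A]$, taken to be zero if $\hat f_0=0$. Thresholding and clipping are applied to vectors coordinate by coordinate. Write $\Pi(\omega)=\prod_j(1+|\omega_j|)$.

\begin{lemma}[Thresholding and division]\label{L:thr}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $\mathfrak m$ be Lebesgue measure on $(\R^d)^K$ or counting measure on $(\Z^d)^K$. Let $n\ge2$ and $T=n^{1/(2\beta+d)}$. Suppose that $\int\Pi^{2\beta}|c|^2d\mathfrak m\le M$, and that $|\hat c-c|\le z/2$ on a set $\Omega\supset\{|\omega|\le T\}$. Then $\check c=\hat c\,\one\{\omega\in\Omega,\ |\hat c|>z\}$ satisfies
\[
\int|\check c-c|^2d\mathfrak m\le C\bigl(M+nz^2(\log n)^K\bigr)\,n^{-2\beta/(2\beta+d)}.
\]
\item Let $f_0\ge0$ and $u\in[-A,A]$. The quotient $\hat u$ of $\hat f_1$ by $\hat f_0$, clipped at $A$, satisfies
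\[
f_0|\hat u-u|\le2A|\hat f_0-f_0|+2|\hat f_1-uf_0|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $\Omega$, a retained coefficient has $|c|\ge z/2$ and a discarded one has $|c|\le3z/2$. Hence $|\check c-c|\le2\min(|c|,z)$ on $\Omega$, and $|\check c-c|=|c|$ off $\Omega$. The set $\{\Pi>T\}$ thus contributes at most $4MT^{-2\beta}$. The set $\{\Pi\le T\}$ lies in $\Omega$ and contributes at most $4z^2$ times its measure. That measure is at most $T^d\int_{|\omega|\le T}\Pi^{-d}d\mathfrak m\le CT^d(\log n)^K$.

(b) On $[-A,A]$, the functions $u'\mapsto|\hat f_1-u'\hat f_0|$ and $u'\mapsto f_0|u-u'|$ differ by at most $A|\hat f_0-f_0|+|\hat f_1-uf_0|$. The first is minimized at $\hat u$, and the second vanishes at $u$.
\end{proof}

\subsection{Proofs of the results in the main text}

\subsubsection{Proof of Theorem~\ref{T:rep}}

\emph{Part (a).} By independence and \eqref{eq:ab},
\[
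a(\omega_j)\,\E[V_je^{i\omega\cdot Y}]
=|\varphi_V(\omega_j)|^2\,\E[Ve^{i\omega_j\cdot V}]\,\varphi_X\Bigl(\sum_k\omega_k\Bigr)\prod_{k\ne j}\varphi_V(\omega_k)
=b(\omega_j)\varphi_Y(\omega).
\]
Substitute $V_j=Y_j-X$ and sum over $j$. This proves \eqref{eq:main} when the denominator is positive. When it is zero, $N(\omega)=\E[Xe^{i(\sum_k\omega_k)\cdot X}]\prod_k\varphi_V(\omega_k)=0$. Since a finite measure is determined by its Fourier transform, $N$ determines $\theta\,dP_Y$.

\emph{Part (b).} For multi-indices $\alpha$ of order at most $m$, put $N_\alpha(\omega)=\E[X^\alpha e^{i\omega\cdot Y}]$. Where $a(t)>0$, put $r_\alpha(t)=\E[V^\alpha e^{it\cdot V}]/\varphi_V(t)$. On a ball where $a>0$, the equation $\nabla\varphi_V/\varphi_V=ib/a$ determines $\varphi_V$ up to a constant factor. It therefore determines $\partial^\alpha\varphi_V/\varphi_V$, and hence $r_\alpha$.

If $a(\omega_j)=0$ for all $j$, then $N_\alpha(\omega)=0$. If $a(\omega_j)>0$ for some $j$, the binomial theorem gives
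\[
\E[Y_j^\alpha e^{i\omega\cdot Y}]=\sum_{\sigma\le\alpha}\binom\alpha\sigma r_\sigma(\omega_j)N_{\alpha-\sigma}(\omega).
\]
Since $r_0=1$, induction on the order of $\alpha$ shows that $P_Y$ determines $N_\alpha$. This function is the Fourier transform of $\E[X^\alpha\mid Y=y]\,dP_Y(y)$.\qed

\subsubsection{Proof of Proposition~\ref{P:scope}}

Let $q$ be the convolution of $e^{-|x|}/2$ with the density proportional to $\sinc(x/4)^4$. It is even, has finite variance, and satisfies $q(x\pm1)\le e\,q(x)$. Its characteristic function $\tilde q$ vanishes outside $[-1,1]$. For $T\ge10$ and $|c|\le1$, define
\[
q^\pm_{T,c}(x)=q(x)\pm\tfrac13q(x-c)\cos(Tx).
\]
This function is positive, and its Fourier transform is
\[
\tilde q(t)\pm\tfrac16\bigl\{\tilde q(t-T)e^{ic(t-T)}+\tilde q(t+T)e^{ic(t+T)}\bigr\}.
\]
The transform agrees with $\tilde q$ near zero, so $q^\pm_{T,c}$ is a centered density. Its three terms are supported within distance one of the centers $0,T,-T$.

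Below, all centers are multiples of ten. When $\varphi_Y(s,t)=\varphi_X(s+t)\varphi_{V_1}(s)\varphi_{V_2}(t)$ is expanded, a product of three terms can be nonzero only if the center for $X$ equals the sum of the other two.

(a) Let $(X,V)$ have densities $(q,\,q^+_{10,0})$ in one model and $(q^+_{100,0},\,q^-_{10,0})$ in the other. Only products whose two noise centers sum to zero survive. In these, the sign appears twice or not at all. Hence the two models have the same $\varphi_Y$.

(b) For $c\in\{0,1\}$, let $(X,V_1,V_2)$ have densities $(q^+_{30,c},\,q^+_{10,-c},\,q^+_{20,-c})$. Only the centers $(0,0,0)$ and $\pm(30,10,20)$ survive. The phases cancel, since $(s+t\mp30)-(s\mp10)-(t\mp20)=0$. Thus $\varphi_Y$ does not depend on $c$. However, $N(10,20)=-i\varphi_X'(30)\varphi_{V_1}(10)\varphi_{V_2}(20)=c/216$.\qed

\subsubsection{Proof of Lemma~\ref{L:stab}}

Rescale so that $R=1$. Write $a_k=|h_k(\omega_k)|^2$ and $b_k=\dot h_k(\omega_k)\overline{h_k(\omega_k)}$.

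\step{Step 1: $X^\circ$ is admissible.} Fix $\omega\in\Gamma$, and let $j$ be as in Definition~\ref{D:adm}. If $\hat a_j\le3\varepsilon$, then $a_k\le4\varepsilon$ for all $k$. Hence $|\av{X^\circ}|\le\varepsilon+|h_1h_2|\le5\varepsilon$, which is \eqref{eq:c1}.

If $\hat a_j>3\varepsilon$, then $a_j>2\varepsilon$, and $a_k\le a_j+2\varepsilon\le2a_j$ for all $k$. Since $K\ge2$, the number $\phi=g_0\prod_kh_k$ satisfies $|\phi|\le\sqrt2\,a_j$. Also $g_0\dot h_j\prod_{k\ne j}h_k=\phi b_j/a_j$. Now decompose
\[
\av{Y_j-X^\circ}-\hat r\av1
=\Bigl(\av{Y_j-X^\circ}-\frac{\phi b_j}{a_j}\Bigr)
+\frac{\phi}{a_j}\bigl(b_j-\hat b_j+\hat r(\hat a_j-a_j)\bigr)
+\hat r\bigl(\phi-\av1\bigr).
\]
By \eqref{eq:hyp}, the norm of the right side is at most $(1+\sqrt2)\varepsilon(1+|\hat r|)$. This gives \eqref{eq:c2}.

\step{Step 2: informative frequencies are dense.} Let $W$ be admissible, and let $D$ be one coordinate of $\av{W-X^\circ}$. Since $\E_n\rho=\av1(0)\le2$, we have $|D|\le4$ everywhere. Put $\ell=1/(8dK)$. I claim that for every $\omega^0$ with $|\omega^0|\le n^2$ there is $\omega\in\Gamma$ such that
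\begin{equation}\label{eq:dense}
|\omega-\omega^0|\le2\ell\qquad\text{and}\qquad|D(\omega)|\le C\varepsilon\log n.
\end{equation}
For each $k$, apply Lemma~\ref{L:good} to $h_k$ at $\omega_k^0$ with $m=\lceil\log n\rceil$, noting that $\nabla h_k=i\dot h_k$. Round the resulting point to the grid. Rounding moves it by at most $1/n\le\ell$, and it changes $a_k$ and $b_k$ by at most $2d/n\le2d\varepsilon$. At the resulting $\omega\in\Gamma$,
\[
|b_k|\le C(a_k+\varepsilon)\log n\qquad\text{for all }k.
\]
If \eqref{eq:c1} applies at $\omega$, then $|D(\omega)|\le10\varepsilon$. Otherwise $a_j>2\varepsilon$ and $\hat a_j\ge a_j/2$, so $|\hat r|\le2(|b_j|+\varepsilon)/a_j\le C\log n$. Both $W$ and $X^\circ$ satisfy \eqref{eq:c2}, so $|D(\omega)|\le6\varepsilon(1+|\hat r|)$. This proves \eqref{eq:dense}.

\step{Step 3: extension to all frequencies.} Let $F(\omega)=D(\omega)\prod_p\sinc(\omega^{(p)}/n)$, where $\omega^{(p)}$ runs over the $dK$ scalar coordinates of $\omega$. This is the Fourier transform of a finite measure on $\{|y|\le2\}$, and it vanishes at infinity. Let $|F|$ attain its maximum $M$ at $\omega^0$.

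If $|\omega^0|>n^2$, then $M\le4/n\le4\varepsilon$. Otherwise take $\omega$ from \eqref{eq:dense}. By \eqref{eq:bern}, $|F(\omega)-F(\omega^0)|\le2M\cdot dK\cdot2\ell=M/2$. Hence $M\le2|D(\omega)|\le C\varepsilon\log n$. Finally, $|D|\le(\sin1)^{-dK}M$ on $\{|\omega|\le n\}$.\qed

\subsubsection{Proof of Theorem~\ref{T:labels}}

Put $X'=X\one\{|X|\le R/2\}$, $V_j'=V_j\one\{|V_j|\le R/2\}$ and $Y_j'=X'+V_j'$. By \eqref{eq:R}, a unit is altered by this truncation with probability at most $2K/\sqrt n$, and $|\E V_1'|\le R/\sqrt n$. An unaltered unit has $Y=Y'$ and $\rho=1$.

Apply Lemma~\ref{L:stab} with $X^\circ=X'$, with every $\nu_j$ equal to the law of $V_1'$, and with
\[
g_0(\omega)=\E\bigl[e^{i(\sum_k\omega_k)\cdot X'}\bigr],\qquad g_1(\omega)=\E\bigl[X'e^{i(\sum_k\omega_k)\cdot X'}\bigr].
\]
To verify \eqref{eq:hyp}, consider the averages $\av1$, $\av{X'}/R$ and $\av{Y_j-X'}/R$, together with
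\[
\E_n[\rho e^{it\cdot(Y_1-Y_2)}]\qquad\text{and}\qquad\E_n[\rho Y_1e^{it\cdot(Y_1-Y_2)}]/R.
\]
Each has summands bounded by two. Its mean is within $C/\sqrt n$ of the expectation obtained by replacing $Y$ with $Y'$ and $\rho$ with one. The grid has at most $(5n^3)^{dK}$ points. By \eqref{eq:tail} and a union bound, with probability at least $1-n^{-2}$ all these averages are within $C\sqrt{\log n/n}$ of those expectations, at all grid frequencies.

By independence, this gives the first four inequalities in \eqref{eq:hyp}. The case $t=0$ and the bound on $\E V_1'$ give $|\E_n[\rho Y_1]-\E X'|\le CR\sqrt{\log n/n}$. Since $\E[(Y_1'-\E X')e^{it\cdot(Y_1'-Y_2')}]=\dot h_j(t)\overline{h_j(t)}$, the fifth inequality follows as well, provided $C_0$ is large enough.

Lemma~\ref{L:stab} now shows that $X'$ is admissible, and that $|\av{W-X'}|\le CR\varepsilon\log n$ on $\{|\omega|\le n/R\}$. The functions $\av{X'}$ and $N'(\omega)=\E[X'e^{i\omega\cdot Y'}]$ are $dKR^2$-Lipschitz, so the bound on the grid extends to $|\av{X'}-N'|\le CR\varepsilon$ on this set. Finally,
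\[
|N'-N|\le\E|X-X'|+R\,\PP(Y\ne Y')\le CR/\sqrt n.
\]
Adding the three bounds proves the first part of \eqref{eq:acc}. The second follows in the same way, with $1$ in place of $X'$.\qed

\subsubsection{Proof of Corollary~\ref{C:univ}}

The function $\|\delta\|_2^2$ is a trigonometric sum with frequencies in $\{|\omega|\le n/R\}$, and its coefficients have $\ell^1$ norm at most $\|\delta\|_*^2$. Hence \eqref{eq:acc} implies
\[
\Bigl|\E_n\bigl[\rho\,(\|\delta(Y)\|_2^2-2W\cdot\delta(Y))\bigr]-\E\bigl[\|\delta(Y)\|_2^2-2X\cdot\delta(Y)\bigr]\Bigr|\le\pen(\delta)
\]
for all $\delta$ in the class. We may assume that $\theta\in L^2(P_Y)$, since otherwise both sides of the asserted inequality are infinite. The population term then equals $\cL_2(\delta)$ up to a constant. Applying the display to $\hat\delta$ and to $\delta$, and using minimality, gives the first claim.

Let $R=n^{1/4}$. With finite variances, the left side of \eqref{eq:R} is $o(1/R)$, so \eqref{eq:R} holds for large $n$. Trigonometric sums are dense in $L^2(P_Y)$, because a function orthogonal to all of them defines a measure with zero Fourier transform. Fix a real sum close to $\theta$, and round its frequencies symmetrically to $\Gamma$. The rounded sums converge boundedly to the original, and their penalties vanish because $R\eta_n\to0$. So the infimum of $\cL_2(\delta)+2\pen(\delta)$ tends to zero.

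In all cases, comparison with $\delta=0$ gives $\|\hat\delta\|_*^2\le dR^2/\eta_n\le dn$. The failure event, of probability at most $n^{-2}$, therefore contributes $O(1/n)$ to $\E\cL_2(\hat\delta)$.\qed

\subsubsection{Proof of Theorem~\ref{T:L1}}

Take $R=(\log n)^2$. For large $n$, \eqref{eq:R} holds throughout the class. Threshold $\av1$ at $z=2\eta_n$ and $\av W$ at $z=2R\eta_n$, as in Lemma~\ref{L:thr}(a), with $\Omega=\{|\omega|\le n/R\}$. Let $\hat f_0$ and $\hat f_1$ be the inverse Fourier transforms of the results. Let $\hat\delta$ be their quotient clipped at $R$ on $Q=\{|y|\le R\}$, and zero off $Q$.

Both $|\varphi_Y|$ and $|N|$ are at most $(1+\E|X|)\prod_j|\varphi_V(\omega_j)|$. Thus Lemma~\ref{L:thr}(a) applies with $M$ bounded over the class. On the event \eqref{eq:acc}, Plancherel's theorem gives, for large $n$,
\[
\|\hat f_0-f_Y\|_{L^2}+\|\hat f_1-\theta f_Y\|_{L^2}\le(\log n)^Cn^{-\beta/(2\beta+d)}.
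\]
Work with one coordinate, and let $\theta^R$ be $\theta$ clipped to $[-R,R]$. Lemma~\ref{L:thr}(b) with $u=\theta^R(y)$ yields
\[
\int|\hat\delta-\theta|f_Y\le2\int_Q\bigl(R|\hat f_0-f_Y|+|\hat f_1-\theta f_Y|\bigr)+3\,\E|\theta(Y)-\theta^R(Y)|+\E\bigl[|X|\one\{|Y|>R\}\bigr].
\]
The Cauchy--Schwarz inequality bounds the first term as required, since $Q$ has volume $(2R)^{dK}$. By Jensen's inequality, $\E|\theta(Y)-\theta^R(Y)|\le\E(|X|-R)_+$, so the last two terms are $O(1/n)$. The failure event contributes $O(R/n^2)$.\qed

\subsubsection{Proof of Theorem~\ref{T:regret}}

Halving the sample changes only constants, so suppose that a pilot sample and a main sample, each of size $n$, are available. Put
\[
L=\log n,\qquad\Lambda=\Lambda_n,\qquad\kappa=e^\Lambda,\qquad R=2L^2,\qquad\cT=\{\lambda\in L^{-2}\Z^d:|\lambda|\le\Lambda\}.
\]
Write $u\preceq v$ if $u\le\kappa^Cv$ for all $n\ge n_0$. Here $C$ depends only on $(d,K,A)$, while $n_0$ may also depend on the class parameters and on $(\Lambda_n)$. Since $\kappa\ge L$, this notation absorbs all class constants and fixed powers of $L$. The tuning constants $c_1,c_2,c_3$ are chosen in that order, and depend only on $(d,K,A)$.

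\step{Step 1: the pilot histogram.} For $k\in\Z^d$, let $I_k=k+[0,1)^d$ and $p_k=\PP(Y_1\in I_k)$. Let $\hat p_k$ be the corresponding pilot frequency, and put
\[
S=\{k:|k|\le L^2,\ \hat p_k\ge L^2/n\}.
\]
By \eqref{eq:tail}, with probability $1-O(1/n)$ we have $|\hat p_k-p_k|\le\frac14\max(p_k,L^2/n)$ for all $|k|\le L^2$. Condition on a pilot sample with this property. Then $\hat p_k/2\le p_k\le2\hat p_k$ on $S$, and $p_k\le2L^2/n$ for the other cells with $|k|\le L^2$. By Assumption~\ref{A:reg}(i), the cells with $|k|>L^2$ have total mass at most $1/n$. Hence $\sum_{k\notin S}p_k\preceq1/n$. Also $\#S\preceq1$.

Let $k\in S$. The number $p_k\ge1/n$ is an average of values of $f$ on $\{|v-k|\le A+1\}$, so $U\le L+B$ somewhere in that cube. Applying Assumption~\ref{A:reg}(ii) a bounded number of times shows that $U$ oscillates by $O(L^\gamma)=o(\Lambda)$ on $\{|v-k|\le A+2\}$. Therefore
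\begin{equation}\label{eq:local}
\kappa^{-1}\hat p_k\le f(v)\le\kappa\,\hat p_k\qquad(k\in S,\ |v-k|\le A+2).
\end{equation}

For $\bk=(k_1,\dots,k_K)\in S^K$, put $\pi_\bk=\prod_j\hat p_{k_j}$. Call the cell $I_\bk=\prod_jI_{k_j}$ \emph{retained} if $\pi_\bk\ge1/n$, and let $\cY$ be the union of the retained cells. Since $f_Y(y)=\E\prod_jf(y_j-X)$, \eqref{eq:local} gives
\begin{equation}\label{eq:joint}
\kappa^{-K}\pi_\bk\le f_Y(y)\le\kappa^K\pi_\bk\quad(\bk\in S^K,\ |y-\bk|\le2),\qquad\text{and hence}\qquad\PP(Y\notin\cY)\preceq1/n.
\end{equation}

\step{Step 2: the exponential weights.} Let $\cV=\bigcup_{k\in S}\{v:|v-k|\le A+1\}$. If $Y\in\cY$, then every $V_j$ lies in $\cV$. In particular, $\PP(V\notin\cV)\preceq1/n$. Define
\[
m(\lambda)=\sum_{k\in S}\hat p_ke^{2\lambda\cdot k},\qquad M(\lambda)=\int_\cV e^{\lambda\cdot v}f(v)\,dv,\qquad G(\lambda)=\E e^{\lambda\cdot X}.
\]
The rule uses only $m$. For $\lambda\in\cT$, we have $\kappa^{-dA}\le e^{\lambda\cdot X}\le\kappa^{dA}$. The Cauchy--Schwarz inequality and \eqref{eq:local} give
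\begin{equation}\label{eq:mgf}
M(\lambda)^2\le M(2\lambda)\preceq m(\lambda).
\end{equation}

For $k\in S$, let $\lambda(k)$ minimize $m(\lambda)e^{-2\lambda\cdot k}$ over $\cT$. Then
\begin{equation}\label{eq:chern}
m(\lambda(k))\,e^{-2\lambda(k)\cdot k}\preceq\hat p_k.
\end{equation}
To see this, let $2\lambda$ be a subgradient of $U$ at $k$. The oscillation bound in Step~1 gives $|\lambda|=o(\Lambda)$. For $l\in S$, convexity and \eqref{eq:local} give
\[
\hat p_le^{2\lambda\cdot(l-k)}\preceq e^{-U(l)+2\lambda\cdot(l-k)}\le e^{-U(k)}\preceq\hat p_k.
\]
Sum over $l\in S$. Rounding $\lambda$ to $\cT$ changes each term by a factor of at most $e^{4d}$, which proves \eqref{eq:chern}.

\step{Step 3: weighted concentration.} From now on, $\E_n$ refers to the main sample, and $\one_\cY=\one\{Y\in\cY\}$. For nonempty $J\subset\{1,\dots,K\}$, let $\mathcal E_J$ be the event that $V_j\in\cV$ for all $j\in J$. It contains $\{Y\in\cY\}$. Let $\xi$ be a function of $(X,V_1,\dots,V_K)$ with $|\xi|\le2R$ on $\mathcal E_J$. For $\lambda_j\in\cT$, put
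\[
Z=\xi\prod_{j\in J}e^{\lambda_j\cdot Y_j}m(\lambda_j)^{-1/2}.
\]
By \eqref{eq:mgf}, $\E[|Z|^2\one_{\mathcal E_J}]\preceq1$. On a retained cell, $|Z|\preceq\pi_\bk^{-1/2}\le\sqrt n$, because $m(\lambda_j)\ge\hat p_{k_j}e^{2\lambda_j\cdot k_j}$.

Apply \eqref{eq:tail} to $Z\one_\cY$ with $x=L^2$. Bound $\E[Z(\one_{\mathcal E_J}-\one_\cY)]$ by the Cauchy--Schwarz inequality and \eqref{eq:joint}. With probability at least $1-Ce^{-L^2}$, this gives
\begin{equation}\label{eq:conc}
\bigl|\E_n[Z\one_\cY]-\E[Z\one_{\mathcal E_J}]\bigr|\preceq n^{-1/2}.
\end{equation}
Only polynomially many instances of \eqref{eq:conc} are used below. They hold simultaneously with probability $1-O(1/n)$.

\step{Step 4: the centering term.} Under the weight $e^{\lambda\cdot(Y_1+Y_2)}$, the role of $\E X$ is played by $\mu(\lambda)=\E[Xe^{2\lambda\cdot X}]/G(2\lambda)$. With the convention $0/0=0$, estimate it by
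\[
\hat\mu(\lambda)=\frac{\E_n[\one_\cY Y_1e^{\lambda\cdot(Y_1+Y_2)}]}{\E_n[\one_\cY e^{\lambda\cdot(Y_1+Y_2)}]}-\frac{\E_n[\one_\cY(Y_1-Y_2)e^{\lambda\cdot Y_1}]}{\E_n[\one_\cY e^{\lambda\cdot Y_1}]}.
\]
Both ratios are weighted averages, so $|\hat\mu|\le3R$.

Let $\bar v(\lambda)=\nabla M(\lambda)/M(\lambda)$. The population versions of the two ratios, with $\one_{\mathcal E_{\{1,2\}}}$ in place of $\one_\cY$, are $\mu(\lambda)+\bar v(\lambda)$ and $\bar v(\lambda)-\bar v(0)$. Their difference is $\mu(\lambda)+\bar v(0)$. Since $\E V=0$ and $\PP(V\notin\cV)\preceq1/n$, the Cauchy--Schwarz inequality gives $|\bar v(0)|\preceq n^{-1/2}$.

Put $H=M(\lambda)/\sqrt{m(\lambda)}$, so that $H\preceq1$. Normalize the numerators and denominators as in \eqref{eq:conc}, with $(\lambda_1,\lambda_2)=(\lambda,\lambda)$ and $(\lambda,0)$ respectively. The population denominators become $G(2\lambda)H^2$ and $G(\lambda)HM(0)/\sqrt{m(0)}\ge G(\lambda)H/2$.

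In general, if $|\hat P-P|\le\eta$, $|\hat Q-Q|\le\eta$, $Q>0$ and $|\hat P|\le2R\hat Q$, then $Q\,|\hat P/\hat Q-P/Q|\le(1+2R)\eta$. Applying this to both ratios yields
\begin{equation}\label{eq:mu}
H^2\,|\hat\mu(\lambda)-\mu(\lambda)|\preceq n^{-1/2}\qquad(\lambda\in\cT).
\end{equation}

\step{Step 5: weighted labels.} Put $s(\lambda)=\kappa^{-c_1}m(\lambda)^{-1/2}$. For $(\lambda_1,\dots,\lambda_K)\in\cT^K$, use Definition~\ref{D:adm} with $\varepsilon=\kappa^{c_2}/\sqrt n$ and
\begin{align*}
\rho&=\one_\cY\prod_j\bigl\{\kappa^{-2dA}s(\lambda_j)e^{\lambda_j\cdot Y_j}\bigr\},\\
\hat a_j(t)&=s(\lambda_j)^2\operatorname{Re}\E_n\bigl[\one_\cY\,e^{\lambda_j\cdot(Y_1+Y_2)+it\cdot(Y_1-Y_2)}\bigr],\\
\hat b_j(t)&=s(\lambda_j)^2\,\E_n\bigl[\one_\cY\,(Y_1-\hat\mu(\lambda_j))\,e^{\lambda_j\cdot(Y_1+Y_2)+it\cdot(Y_1-Y_2)}\bigr].
\end{align*}
Since $\Lambda=o(L)$, we have $\varepsilon\le1$ for large $n$. I verify the hypotheses of Lemma~\ref{L:stab} with $X^\circ=X$ and
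\[
d\nu_j=s(\lambda_j)G(2\lambda_j)^{1/2}e^{\lambda_j\cdot v}\one_\cV(v)f(v)\,dv,\qquad
g_0(\omega)=\frac{\E\bigl[e^{\sum_j(\lambda_j+i\omega_j)\cdot X}\bigr]}{\kappa^{2dAK}\prod_jG(2\lambda_j)^{1/2}}.
\]
Define $g_1$ in the same way, with a factor $X$ inside the expectation. Then $|g_0|\le1$ and $|g_1|\le A\le R$. By \eqref{eq:mgf}, each $\nu_j$ has mass at most one when $c_1$ is large enough.

By independence, the first three targets in \eqref{eq:hyp} are the population versions, in the sense of \eqref{eq:conc} with $J=\{1,\dots,K\}$, of $\av1$, $\av X$ and $\av{Y_j-X}$. With $J=\{1,2\}$, the population version of $\hat a_j$ is $|h_j|^2$. If $\hat\mu$ is replaced by $\mu$, the population version of $\hat b_j$ is $\dot h_j\overline{h_j}$, because $\E[(X-\mu(\lambda_j))e^{2\lambda_j\cdot X}]=0$. That replacement changes $\hat b_j$ by an amount
\[
\preceq|\hat\mu-\mu|\,(H^2+n^{-1/2})\preceq n^{-1/2},
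\]
by \eqref{eq:conc} and \eqref{eq:mu}. Hence \eqref{eq:hyp} holds when $c_2$ is large enough.

Fix a retained cell $I_\bk$. Let $\boldsymbol\lambda=(\lambda(k_1),\dots,\lambda(k_K))$, and let $W$ be the corresponding labeling. Put
\[
\Delta(\omega)=\E_n\bigl[\one_\cY(W-X)e^{\boldsymbol\lambda\cdot(Y-\bk)+i\omega\cdot Y}\bigr].
\]
By \eqref{eq:chern}, $|\Delta|\preceq\sqrt{\pi_\bk}\,|\av{W-X}|$. Lemma~\ref{L:stab} therefore gives
\begin{equation}\label{eq:Delta}
|\Delta(\omega)|\preceq\sqrt{\pi_\bk/n}\quad\text{for }|\omega|\le n/R,\qquad|\Delta(\omega)|\preceq\sqrt{\pi_\bk}\quad\text{for all }\omega.
\end{equation}

\step{Step 6: local Fourier coefficients.} Let $\chi_\bk(y)=\prod_j\chi(y_j-k_j)$. For $\bl\in(\Z^d)^K$, put $e_\bl=\chi_\bk(Y)e^{i\bl\cdot Y}$ and
\[
F_0(\bl)=\E[e_\bl],\quad F_1(\bl)=\E[Xe_\bl],\qquad\hat F_0(\bl)=\E_n[\one_\cY e_\bl],\quad\hat F_1(\bl)=\E_n[\one_\cY We_\bl].
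\]
Let $\Omega=\{|\bl|\le n/(2R)\}$. I claim that, for $p=0,1$,
\begin{equation}\label{eq:coef}
\max_{\Omega}|\hat F_p-F_p|\preceq\sqrt{\pi_\bk/n},\qquad\sum_\bl\Pi(\bl)^{2\beta}|F_p(\bl)|^2\preceq\pi_\bk.
\end{equation}

The function $\chi_\bk(y)e^{-\boldsymbol\lambda\cdot(y-\bk)}$ is supported in a cube of side three, and its derivatives up to order $dK+1$ are $\preceq1$ in modulus. It therefore equals $\int\psi(\omega)e^{i\omega\cdot y}d\omega$ with $|\psi(\omega)|\preceq(1+|\omega|)^{-dK-1}$. Consequently,
\[
\E_n[\one_\cY(W-X)e_\bl]=\int\psi(\omega)\Delta(\bl+\omega)\,d\omega.
\]
Split the integral at $|\omega|=n/(2R)$ and use \eqref{eq:Delta}. For $\bl\in\Omega$, its modulus is $\preceq\sqrt{\pi_\bk/n}+\sqrt{\pi_\bk}\,R/n\preceq\sqrt{\pi_\bk/n}$.

We may thus replace $W$ by $X$ in $\hat F_1$. The summands of $\hat F_0$ and $\hat F_1$ are then bounded, and by \eqref{eq:joint} their second moments are $\preceq\pi_\bk$. The indicator $\one_\cY$ changes their means by $\preceq1/n$. Since $\pi_\bk\ge1/n$, the tail bound with $x=L^2$ proves the first part of \eqref{eq:coef}. It holds for all retained cells with probability $1-O(1/n)$.

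For the second part, let $\zeta_k(l,x)=\int\chi(y-k)f(y-x)e^{il\cdot y}dy$. Then $\E[e_\bl\mid X]=\prod_j\zeta_{k_j}(l_j,X)$. Assumption~\ref{A:reg}(iii) with $u=k-x$, together with \eqref{eq:local}, gives
\[
\sum_l(1+|l|)^{2\beta}|\zeta_k(l,x)|^2\preceq\hat p_k\qquad(k\in S,\ |x|\le A).
\]
Multiplying over $j$ and applying Jensen's inequality completes the proof of \eqref{eq:coef}.

\step{Step 7: the rule.} Threshold $\hat F_p$ on $\Omega$ at $z=\kappa^{c_3}\sqrt{\pi_\bk/n}$, with $c_3$ so large that the errors in \eqref{eq:coef} are at most $z/2$. Call the result $\check F_p$, and set
\[
\hat f_p(y)=(2\pi)^{-dK}\sum_\bl\check F_p(\bl)e^{-i\bl\cdot y}.
\]
On $I_\bk$, let $\hat\delta$ be the quotient of $\hat f_1$ by $\hat f_0$, clipped at $A$. Off $\cY$, let $\hat\delta=0$.

The functions $\chi_\bk f_Y$ and $\chi_\bk\theta f_Y$ are supported in a cube of side less than $2\pi$. Their Fourier coefficients are $F_0$ and $F_1$, and $\chi_\bk=1$ on $I_\bk$. Lemma~\ref{L:thr}(a) and Parseval's identity give
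\[
\int_{I_\bk}\bigl(|\hat f_0-f_Y|^2+|\hat f_1-\theta f_Y|^2\bigr)\preceq\pi_\bk\,n^{-2\beta/(2\beta+d)}.
\]
By Lemma~\ref{L:thr}(b) and the lower bound in \eqref{eq:joint},
\[
\int_{I_\bk}\|\hat\delta-\theta\|_2^2\,f_Y\preceq\int_{I_\bk}\frac{|\hat f_0-f_Y|^2+|\hat f_1-\theta f_Y|^2}{f_Y}\preceq n^{-2\beta/(2\beta+d)}.
\]
The number of retained cells is $\preceq1$. Since $\|\hat\delta-\theta\|_2^2\le4dA^2$ always, the complement of $\cY$ and all failure events together contribute $\preceq1/n$.\qed

\subsubsection{Proof of Theorem~\ref{T:lower}}

The proof uses Assouad's method \citep[Section~2.7]{tsybakov}. Constants may depend on $(d,K,\beta,A)$.

\step{Step 1: the models.} Let $\alpha=\min(A,1)$, and let $X$ be uniform on the two points $0$ and $x^*=(\alpha,0,\dots,0)$. Let $f_*$ be the product of $d$ standard logistic densities. Divide $Q=[0,\alpha/2]^d$ into cubes $Q_k=v_k+[0,h]^d$. Fix a smooth $\psi\not\equiv0$ supported in $(0,1)^d$, with $\int\psi=0$ and $\int v\psi(v)\,dv=0$. For a binary vector $\tau$, define
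\[
f_\tau(v)=f_*(v)+h^\beta\sum_k\tau_k\psi\bigl((v-v_k)/h\bigr).
\]
For small $h$, this is a centered density with $1/2\le f_\tau/f_*\le2$. The function $U=-\log f_*$ is convex and Lipschitz, and $U(v)\ge|v|$. Hence the exponential moment condition and Assumption~\ref{A:reg}(i)--(ii) hold for large $B$.

Every derivative of $f_*$ is bounded by a multiple of $f_*$, so $f_*$ satisfies both smoothness conditions. The perturbation $f_\tau-f_*$ is supported in $Q$, and its derivatives of order $r$ are $O(h^{\beta-r})$. Its Sobolev norms of orders $r=0$ and $r=\lceil\beta\rceil$ are therefore $O(h^{\beta-r})$. By H\"older's inequality in the frequency domain, its norm of order $\beta$ is $O(1)$. The same holds for the periodic Sobolev norms of $\chi(\cdot-u)(f_\tau-f_*)$. This function vanishes unless $|u|\le3$, where $f_*$ is bounded below. Thus, for large $B$, every model lies in both classes.

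\step{Step 2: separation.} Let $D_k=Q_k\times[3,4]^{d(K-1)}$. For $y\in D_k$, neither the points $y_j-x^*$ nor the points $y_2,\dots,y_K$ lie in $Q$. The first coordinate of the posterior mean is therefore
\[
\frac{\alpha\prod_jf_*(y_j-x^*)}{\prod_jf_*(y_j-x^*)+f_\tau(y_1)\prod_{j\ge2}f_*(y_j)}.
\]
All the factors, and $f_Y$ itself, are bounded above and below on $D_k$. The expression depends on $\tau$ only through $\tau_k$, and its two values differ by at least $ch^\beta|\psi((y_1-v_k)/h)|$. For any fixed rule, the losses on $D_k$ under the two values of $\tau_k$ thus sum to at least $ch^{p\beta+d}$.

\step{Step 3: indistinguishability.} Observing $n$ pairs $(X,Y)$ amounts to observing $n$ draws of $X$ and $nK$ independent draws from $f_\tau$. If $\tau$ and $\tau'$ differ in one entry, the Kullback--Leibler divergence between the two experiments is at most
\[
nK\int(f_\tau-f_{\tau'})^2/f_{\tau'}\le Cnh^{2\beta+d}.
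\]
Choose $h$ of order $n^{-1/(2\beta+d)}$, with $\alpha/(2h)$ an integer, so that this bound is at most $1/2$. By Pinsker's inequality, the total variation distance is then at most $1/2$. Averaging over $\tau$, each $D_k$ contributes at least $ch^{p\beta+d}/4$ to the risk. There are $(\alpha/(2h))^d$ such sets, so the average risk is at least a constant times $h^{p\beta}$.\qed

\end{document}
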